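# Periodic parts of Ehrhart quasi-polynomials of convex polytopes, and a counterexample to the Haase–McAllister conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge3$ we determine exactly, up to adding a polynomial, which quasi-polynomials are Ehrhart quasi-polynomials of convex rational $n$-polytopes. The only constraints are integrality and the classical formulas for the two leading coefficients. In particular, every period sequence is attained by a convex polytope. We also disprove, in every dimension $n\ge2$, the conjecture of Haase and McAllister that a rational polytope with polynomial Ehrhart function can be cut up and unimodularly reassembled into lattice simplices. The obstruction is a Dehn-type invariant built from a modular symbol of level $11$.

## 1. Introduction

All polytopes in this paper are convex. For a rational $n$-polytope $P\subset\mathbb R^n$, Ehrhart's theorem gives
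$$L_P(t)=\#(tP\cap\mathbb Z^n)=\sum_{i=0}^n c_i(t)\,t^i$$
with periodic functions $c_i\colon\mathbb Z\to\mathbb Q$. The *period sequence* of $P$ is $(p_0,\dots,p_{n-1},1)$, where $p_i$ is the minimal period of $c_i$. We study which periodic behaviour is possible, and whether its absence always has a geometric explanation.

### Which periodic parts occur?

The best previous realization results concern the periods.

- Beck, Sam and Woods [BSW] realized all sequences with $p_{n-1}\mid p_{n-2}\mid\dots\mid p_0$.
- McAllister and Moriarity [MM] realized all sequences for $n=2$.
- McAllister and Rochais [MR] realized $(1,p,1,\dots,1)$. With [BSW], this gives $(p_0,p_1,1,\dots,1)$ [M, Theorem 1.1].
- McAllister [M] realized arbitrary sequences by polytopal balls that need not be convex.

We settle the convex problem, and we prescribe the periodic functions themselves. Write $\{x\}=x-\lfloor x\rfloor$, and write $f\equiv g$ if $f-g\in\mathbb Q[t]$.

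**Theorem A.** *Let $n\ge3$, and let $f(t)=\sum_{i=0}^nc_i(t)t^i$ be an integer-valued quasi-polynomial. There is a convex rational $n$-polytope $P\subset\mathbb R^n$ with $L_P\equiv f$ if and only if $c_n$ is constant and*
$$c_{n-1}(t)=\mathrm{const}-\sum_{i=1}^s v_i\{b_it\}\tag{1}$$
*for some $s\ge0$ and rational numbers $v_i>0$ and $0<b_i<1$.*

*For $n=2$ these conditions are necessary, and they imply that a positive integer multiple of $f$ is realized. They do not imply that $f$ itself is realized.*

Every $L_P$ is integer-valued of degree $n$. So for $n\ge3$ this is a complete description of Ehrhart quasi-polynomials modulo polynomials. We make no claim about the polynomial $L_P-f$.

If $c_{n-1}$ has period $D$, comparing $t=0$ with $t=D$ in (1) forces $Db_i\in\mathbb Z$. Thus (1) is a finite linear feasibility problem.

**Corollary B.**

1. *For all positive integers $p_0,\dots,p_{n-1}$, some convex rational $n$-polytope has period sequence $(p_0,\dots,p_{n-1},1)$.*
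2. *For $n\ge3$, every integer-valued quasi-polynomial of degree at most $n-2$ differs by a polynomial from the Ehrhart quasi-polynomial of a convex rational $n$-polytope.*

*Proof.* Part 2 is immediate. For part 1 with $n\geq 2$, apply Theorem A to
$$f(t)=\lfloor t/p_{n-1}\rfloor\,t^{n-1}+\sum_{i\le n-2}\mathbf 1_{p_i\mid t}\;t^i .$$
For $n=1$ take $[0,1/p_0]$. ∎

### Is period collapse geometric?

Two sets are *$GL_n(\mathbb Z)$-equidecomposable* if one has a finite partition into relatively open simplices whose images, under suitable elements of $GL_n(\mathbb Z)\ltimes\mathbb Z^n$, partition the other. Haase and McAllister [HM, Conjecture 3.2] conjectured that a rational polytope with polynomial $L_P$ is always equidecomposable with a disjoint union of relatively open lattice simplices.

They also asked whether polytopes with equal Ehrhart functions are equidecomposable. Turner and Wu [TW] answered this negatively for rational triangles and rational pieces. For lattice polytopes the answer is positive, by Greenberg [G] in dimension 2, Erbe, Haase and Santos [EHS] in dimension 3, and Liu, Tang and Tao [LTT] in general. These results do not decide the conjecture.

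**Theorem C.** *There is an explicit convex polygon $P$ of denominator $11$ with the following property. For every $n\ge2$, the polytope $P\times[0,1]^{n-2}$ has polynomial Ehrhart function but is not $GL_n(\mathbb Z)$-equidecomposable with any disjoint union of relatively open lattice simplices. This holds even if the pieces may have irrational vertices.*

Section 3 shows that a piecewise affine function can be made concave without changing the periodic part of its lattice point count. Section 4 determines which counts can be obtained if subtraction is allowed. Section 5 combines these to prove Theorem A. Section 6, which is independent, proves Theorem C. The use of pyramids and of gluing along lattice faces follows [MR, M].

## 2. Preliminaries

Quasi-polynomials have rational coefficients. Let $\operatorname{pdeg}f$ be the largest $k$ for which the coefficient of $t^k$ in $f$ is nonconstant, or $-\infty$ if there is none. Put
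$$(Sf)(t)=\sum_{s=0}^tf(s),\qquad(\nabla f)(t)=f(t)-f(t-1).$$
Then $\nabla Sf=f$ and $S\nabla f=f-f(-1)$. For nonpolynomial $f$, the number $\operatorname{pdeg}f+1$ is the largest order of a pole $z\ne1$ of $\sum_{t\ge0} f(t)z^t$. Hence $S$ and $\nabla$ preserve $\operatorname{pdeg}$. For $Q\subset\mathbb R^j$, the pyramid $\operatorname{conv}(Q\times\{0\},e_{j+1})$ has Ehrhart function $SL_Q$.

We use the standard formulas for the two leading coefficients (see, for example, [BV]). Suppose the facet $F$ of a rational $n$-polytope $P$ is given by $u_F\cdot x\le b_F$, with $u_F$ a primitive integer vector. Let $v_F$ be its volume with respect to the lattice $u_F^\perp\cap\mathbb Z^n$. Then
$$c_n=\operatorname{vol}P,\qquad c_{n-1}(t)=\sum_Fv_F\left(\tfrac12-\{b_Ft\}\right).\tag{2}$$
This proves necessity in Theorem A.

Put $\beta(u)=\{u\}(1-\{u\})$ and $((u))=\frac12(\{u\}-\{-u\})$. The next lemma is classical.

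**Lemma 1.** *The constants and the functions $\beta(at/D)$, $a\in\mathbb Z$, span the even $D$-periodic functions on $\mathbb Z$. The functions $((at/D))$, $0<a<D/2$, form a basis of the odd ones.*

*Proof.* We may work over $\mathbb C$. Möbius inversion of the absolutely convergent Fourier series of $\beta$ gives
$$\cos2\pi u=\pi^2\sum_{k\ge1}\mu(k)k^{-2}\left(\tfrac16-\beta(ku)\right).$$
This proves the first claim, since a finite-dimensional span is closed.

For the second, induct on $D$. Modulo the span of the odd functions whose period properly divides $D$, an odd function is determined by its Fourier coefficients at $j\in(\mathbb Z/D)^\times$. For a unit $a$, those of $((at/D))$ are a nonzero constant times $\cot(\pi ja^{-1}/D)$. These span the odd functions on $(\mathbb Z/D)^\times$, because
$$\sum_j\chi(j)\cot(\pi j/D)=\tfrac{2D}{\pi}L(1,\chi)\ne0$$
for every odd Dirichlet character $\chi$ modulo $D$. A dimension count finishes the proof. ∎

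## 3. Making functions concave

Let $n\ge2$ and $d=n-1$. A *PL function* is a continuous piecewise affine function with finitely many rational pieces. It is *integral* if all its pieces have integer coefficients, including the constant term. It is *reticular* if the hyperplane spanned by each piece of its graph contains a lattice point. Integral functions are reticular, and both classes are closed under $\max$ and $\min$.

Let $\Delta_k$ be the standard $k$-simplex. A *block of width $m$* is a PL function $h$ on
$$B=[0,M]\times m\Delta_{d-1}\qquad(M,m\in\mathbb Z_{>0})$$
whose restrictions to the two *ends* $x_1=0$ and $x_1=M$ are affine with integer coefficients. Its *count* is
$$N_h(t)=\sum_{x\in tB\cap\mathbb Z^d}\lfloor t\,h(x/t)\rfloor .$$
We use three facts.

**(a)** If $g$ is integral, then $N_{h+g}=N_h+N_g$. If $g$ is also affine, then $N_g\equiv0$.

**(b)** If $h$ is concave, then $N_h\equiv L_P$ for a convex rational $n$-polytope $P$. Indeed, add an integer to make $h>0$, and take $P=\{(x,y):x\in B,\ 0\le y\le h(x)\}$. Then $L_P=N_h+L_B$.

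**(c)** For any block, $N_h$ is an integer-valued quasi-polynomial of degree at most $n$. Its $t^n$-coefficient is constant. Its $t^{n-1}$-coefficient is $\mathrm{const}-\sum v_F\{b_Ft\}$, summed over the pieces $F$ of the graph with upward normals. In particular, $\operatorname{pdeg}N_h\le n-2$ if $h$ is reticular.

To see (c), make $h>0$, cut the region under the graph into convex cells by vertical walls, and apply (2) and inclusion–exclusion. An interior wall contributes $v(1-\{bt\}-\{-bt\})=v\mathbf 1_{bt\in\mathbb Z}$ through its two adjacent cells. This cancels when the wall itself is subtracted. The floor and the outer walls contribute constants.

Let $\mathcal K_{n,m}$ be the set of quasi-polynomials that are $\equiv N_h$ for some **concave** block $h$ of width $m$.

**Lemma 2.** *$\mathcal K_{n,m}$ contains $0$ and is closed under addition.*

*Proof.* The zero block gives $0$. Let $h,h'$ be concave blocks of lengths $M,M'$. Translate $h'$ to $M\le x_1\le M+M'$. Add to it an integral affine function of $x_2,\dots,x_d$ so that it agrees with $h$ on $x_1=M$. Then subtract $K(x_1-M)$ from it. For a large integer $K$, the two functions together form a concave block. By (a) its count is $\equiv N_h+N_{h'}$, since the common end contributes a polynomial. ∎

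**Lemma 3.** *Every periodic function $\mathbb Z\to\mathbb Q$ has a positive integer multiple in $\mathcal K_{2,1}$.*

*Proof.* Fix a period $D$. For $0<a<D$ write $\beta_a(t)=\beta(at/D)$ and $\sigma_a(t)=\{at/D\}$. Summing an arithmetic progression gives, for integers $s\ge0$,
$$\sum_{y\ge0}\max(0,s-Dy)=\frac{s^2+Ds}{2D}+\frac D2\,\beta(s/D).$$
Taking $s=(D-a)t$, we find that the concave block $\min(0,a-Dx)$ on $[0,1]$ has count
$$\equiv-\tfrac D2\beta_a.\tag{3}$$

For an integer $k\ge1$, the triangle with vertices $(0,0)$, $(ka,0)$, $(a/D,a/D)$ is the region under a concave block. Counting by rows, its Ehrhart function is
$$\sum_{y=0}^{\lfloor at/D\rfloor}\bigl(k(at-Dy)+1\bigr)\equiv\tfrac{kD}2\beta_a-\sigma_a.\tag{4}$$

Let $\lambda$ be a real linear functional on $D$-periodic functions that kills constants and is nonnegative on all the functions (3) and (4). By (3), $\lambda(\beta_a)\le0$. Letting $k\to\infty$ in (4) gives $\lambda(\beta_a)=0$, and then $\lambda(\sigma_a)\le0$.

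By Lemma 1, $\lambda$ kills all even functions. These include $\sigma_a+\sigma_{D-a}$, so $\lambda(\sigma_a)=0$ for all $a$. By Lemma 1 again, $\lambda=0$.

Hence the convex cone generated by (3) and (4) is the whole finite-dimensional space of $D$-periodic functions modulo constants. The generators are rational, so every rational point is a nonnegative rational combination of finitely many of them. Clear denominators and apply Lemma 2. ∎

**Lemma 4.** *If $\operatorname{pdeg}f\le n-2$, then for every $m$ some positive integer multiple of $f$ lies in $\mathcal K_{n,m}$.*

*Proof.* We first take $m=1$ and describe two operations.

*Prisms.* A concave block $h$ on $[0,M]$, regarded as a function on $[0,M]\times\Delta_k$, is a concave block with count $\binom{t+k}kN_h(t)$.

*Pyramids.* Let $h$ be a concave block on $[0,M]\times\Delta_k$, and write $x=(x_1,x')$. Extend $h$ to $x_1\ge M$ by $h(M,x')-K(x_1-M)$. For a large integer $K$ the extension is concave, say $h=\min_i(u_i\cdot x+b_i)$. Define
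$$\tilde h(x,z)=\min_i\bigl(u_i\cdot x+b_i(1-z)\bigr)\quad\text{on }[0,M]\times\Delta_{k+1}.$$
For $z<1$ this equals $(1-z)h(x/(1-z))$. It is integral and affine on the end $x_1=0$. It is also integral and affine on the lattice simplex $x_1\ge M(1-z)$, which contains the other end. So $\tilde h$ is a concave block.

In the $t$-th dilate, the points with $z=t-s$ and $x_1\le Ms$ contribute $N_h(s)$, for $1\le s\le t$. The remaining points contribute a polynomial in total, because they come from that lattice simplex with a facet removed. Thus $N_{\tilde h}\equiv SN_h$.

Now let $\operatorname{pdeg}f=k\ge0$, and let $c$ be the coefficient of $t^k$ in $\nabla^{n-2-k}f$. By Lemma 3 and the two operations, a positive multiple of
$$f_1=S^{\,n-2-k}\Bigl(k!\,c(t)\tbinom{t+k}k\Bigr)$$
lies in $\mathcal K_{n,1}$. Also $\operatorname{pdeg}(f-f_1)<k$. Induction on $k$ and Lemma 2 settle the case $m=1$.

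For general $m$, note that $m\,h(x/m)$ is a concave block of width $m$ with count $N_h(mt)$. Writing $c_i$ for the coefficients of $f$, apply the case $m=1$ to
$$f^*(t)=\sum_{i\le n-2}c_i(\lfloor t/m\rfloor)(t/m)^i,$$
which satisfies $f^*(mt)\equiv f(t)$. ∎

**Proposition 5.** *Let $h$ be any block of width $m$, concave or not. Then $N_h\in\mathcal K_{n,m}$. If $h$ is reticular, then also $-N_h\in\mathcal K_{n,m}$.*

*Proof.* Extend $h$ to $-1\le x_1\le M+1$ so that it is independent of $x_1$ on the two new parts. This changes $N_h$ by a polynomial.

Choose nonconstant integral affine functions $\ell_1,\dots,\ell_r$ whose zero sets contain all the walls across which $h$ bends. Choose a positive integer $A$ such that $g_0=A-\sum|\ell_i|$ is positive on the enlarged base. Put
$$g=\min\bigl(g_0,\ 2A(x_1+1),\ 2A(M+1-x_1)\bigr).$$
This is a concave integral block. It vanishes on both ends and equals $g_0$ for $-\frac12\le x_1\le M+\frac12$. So $g$ bends strictly downward across every wall where $h$ bends. Therefore $h+Kg$ is concave for all large integers $K$.

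By (c), $\operatorname{pdeg}N_g\le n-2$. By Lemmas 2 and 4, there are arbitrarily large $K$ with $-KN_g\in\mathcal K_{n,m}$. For such a $K$,
$$N_h\equiv N_{h+Kg}+(-KN_g)\in\mathcal K_{n,m}.$$

If $h$ is reticular, Lemma 4 gives $K'\ge1$ with $-K'N_h\in\mathcal K_{n,m}$. Then $-N_h=(K'-1)N_h+(-K'N_h)\in\mathcal K_{n,m}$. ∎

## 4. The group generated by Ehrhart functions

Let $E_j$ be the $\mathbb Z$-span of the functions $L_Q$, where $Q$ ranges over rational polytopes in $\mathbb R^j$ of any dimension. Then $E_j+SE_j\subset E_{j+1}$. For a given modulus, let $\delta_a$ be the indicator function of the residue class of $a$.

The next lemma is what removes the multiplier from Theorem A when $n\ge3$. Its trace argument comes from Washington's work on class numbers in cyclotomic towers [W].

**Lemma 6.** *Every even periodic function $\mathbb Z\to\mathbb Z$ lies in $E_2$.*

*Proof.* Fix a period $D\ge2$. For $1\le j\le D/2$, let $\phi_j$ be the indicator function of the condition $j\le(t\bmod D)\le D-j$. These functions and $1$ generate the even $D$-periodic integer functions. Moreover $\phi_1=1-\mathbf 1_{D\mid t}$ lies in $E_1$, since $\mathbf 1_{D\mid t}$ is the Ehrhart function of the point $1/D$.

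Fix $j\ge2$. The integers $m$ with $m(\phi_j-\phi_1)\in E_2$ form an ideal. It suffices to find, for each prime $\ell$, such an $m$ not divisible by $\ell$.

*Step 1: reduction to $E_1$.* Put $(p,q)=(3,3)$ if $\ell\ne3$, and $(p,q)=(2,4)$ if $\ell=3$. Let $K=\mathbb Q_\ell(\mu_q)$, and let $p^e\ge q$ be the number of $p$-power roots of unity in $K$. Choose a power $k=p^r>Dp^{2e}$, and an integer $a\equiv1\pmod{p^{2e}}$ with
$$\frac{j-1}D<\frac ak<\frac jD .$$
With modulus $k$, put $J=\delta_a-\delta_{-a}-\delta_1+\delta_{-1}$.

Consider the operator
$$(Tg)(t)=\sum_{x=0}^{\lfloor kt/D\rfloor}g(x).$$
It maps $E_1$ into $E_2$, because $TL_Q$ is the Ehrhart function of $\{(x,y):0\le x\le k/D,\ y\in xQ\}$.

The function $T(\delta_a-\delta_{-a})$ is the indicator of $a/k\le\{t/D\}<1-a/k$, which is $\phi_j$. Likewise $T(\delta_1-\delta_{-1})=\phi_1$. So it suffices to show that $mJ\in E_1$ for some $m$ prime to $\ell$.

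*Step 2: characters.* Let $R$ be the ring of integers of $K'=K(\mu_k)$. Take Dirichlet characters modulo $k$ with values in $R$, and write $\bar\chi$ for the inverse character. Orthogonality gives
$$J=\frac2{\varphi(k)}\sum_{\chi\text{ odd}}(\bar\chi(a)-1)\,\chi .\tag{5}$$
Here $\varphi(k)/2$ is a power of $p$, hence a unit of $R$. Only characters of conductor $F>p^{2e}$ occur with nonzero coefficient.

Fix such a $\chi$. Let $H=\{0<l<F:l\equiv1\pmod q\}$, a cyclic $p$-group under multiplication modulo $F$. As $\chi$ has conductor $F$, it is faithful on $H$. For all integers $x$,
$$\sum_{l\in H}\bar\chi(l)\,(lx\bmod F)=\tau\,\chi(x),\qquad\text{where }\ \tau=\sum_{l\in H}\bar\chi(l)\,l.\tag{6}$$
For $x\equiv1\pmod q$ this follows by substitution. For $x\equiv-1\pmod q$ it then follows from $\sum_H\bar\chi=0$ and the oddness of $\chi$. For $p\mid x$ the left side vanishes, since replacing $l$ by $l(1+F/p)$ multiplies it by $\bar\chi(1+F/p)\ne1$.

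*Step 3: $\tau$ is a unit.* Let $Q$ be the size of the residue field of $K$. The power $p^e$ exactly divides $Q-1$, and $p^e\ge q$. So $Q$ has order $p^i$ modulo $p^{e+i}$, and $[K(\mu_{p^{e+i}}):K]=p^i$.

A $p$-power root of unity $\zeta\notin K$ therefore has minimal polynomial $X^p-\zeta^p$ over $K(\zeta^p)$. In particular, its trace to $K$ is zero.

The $l\in H$ with $\bar\chi(l)\in K$ are $l=1+iF/p^e$ for $0\le i<p^e$. Since $F>p^{2e}$, these satisfy $\bar\chi(l)=\omega^i$ for a primitive $p^e$-th root of unity $\omega$. Hence
$$\operatorname{Tr}_{K'/K}\tau=[K':K]\sum_{i=0}^{p^e-1}\omega^i\Bigl(1+\frac{iF}{p^e}\Bigr)=[K':K]\,\frac F{\omega-1}.$$
This is an $\ell$-adic unit. The trace of a nonunit of $R$ is a nonunit, so $\tau$ is a unit.

*Step 4.* By (5) and (6), $J$ is an $R$-linear combination of the $k$-periodic integer functions
$$(lx\bmod F)=lx-F\lfloor lx/F\rfloor\in E_1 .$$
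By Smith normal form, an integer linear system solvable over $R$ is solvable over $R\cap\mathbb Q=\mathbb Z_{(\ell)}$. Clearing denominators gives the required $m$. ∎

**Proposition 7.** *Let $n\ge3$. Every integer-valued quasi-polynomial $f$ with $\deg f\le n$ and $\operatorname{pdeg}f\le n-2$ lies in $\mathcal A=E_{n-1}+SE_{n-1}$.*

*Proof.* Elements of $\mathcal A$ are integer-valued of degree at most $n$. We reduce $f$ to zero by subtracting them.

*Step 1: reduction to $\operatorname{pdeg}f\le0$.* Suppose $\operatorname{pdeg}f=k\ge1$. Let $U$ be the $\mathbb Q$-span of $1$ and the functions $\{bt\}$, $b\in\mathbb Q$.

Take a rational simplex in $\mathbb R^{k+1}$ with one vertex at $0$ and the opposite facet in $x_1=b$, where $0<b<1$. Since $k\ge1$, that facet can have any positive rational volume $v$. By (2), the $t^k$-coefficient of its Ehrhart function is $\mathrm{const}-v\{bt\}$. So for each $u\in U$ there is $g_u\in E_{k+1}\subset E_{n-1}$ with $\operatorname{pdeg}g_u\le k$ and $t^k$-coefficient $u+\mathrm{const}$.

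Every periodic function has the form $u(t)+u'(t-1)$ with $u,u'\in U$. Indeed, for any modulus $D$, the space $U$ contains $\delta_0=1-\{t/D\}-\{-t/D\}$ and, by Lemma 1, all $\delta_j-\delta_{-j}$. Its shift therefore contains $\delta_1$ and all $\delta_{j+2}-\delta_{-j}$. Together these span every $\delta_j$.

Write the $t^k$-coefficient of $\nabla f$ in this form, and put $f_1=Sg_u+Sg_{u'}-g_{u'}\in\mathcal A$. Then $\nabla f_1(t)=g_u(t)+g_{u'}(t-1)$, so $\operatorname{pdeg}(f-f_1)<k$. Repeat.

*Step 2: reduction to periodic $f$.* For $1\le j\le n$ and $D\ge1$, the function $S^{j-1}L_{[0,1/D]}$ lies in $\mathcal A$. It has $\operatorname{pdeg}\le0$ and leading term $t^j/(j!\,D)$. Subtracting integer multiples of such functions removes the coefficients of $t^n,\dots,t$ in turn.

*Step 3.* Now $f$ is periodic and integer-valued. For its modulus, Lemma 6 shows that $E_2$ contains $\delta_0$, $\delta_j+\delta_{-j}$, and
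$$\nabla(\delta_j-\delta_{-j-1})=\delta_j+\delta_{-j}-\delta_{j+1}-\delta_{-j-1}.$$
As $n\ge3$, the group $\mathcal A$ thus contains $\delta_0$, $\delta_{j+1}+\delta_{-j-1}$ and $\delta_j-\delta_{-j-1}$. It therefore contains every $\delta_j+\delta_{j+1}$, and hence every $\delta_j$. ∎

## 5. Proof of Theorem A

For a compactly supported PL function $h$ on $\mathbb R^d$, define $N_h$ by summing over all of $\mathbb Z^d$. For every large $m$, a lattice translate of $h$ is a block of width $m$ with the same count.

Let $\mathcal G$ be the group generated by $\mathbb Q[t]$ and the counts of compactly supported reticular functions. By Proposition 5 and Lemma 2,
$$\text{each element of }\mathcal G\text{ lies in }\mathcal K_{n,m}\text{ for all large }m.\tag{7}$$

**Lemma 8.** $E_{n-1}+SE_{n-1}\subset\mathcal G$.

*Proof.* By triangulation and inclusion–exclusion, it suffices to treat $L_Q$ and $SL_Q$ when $Q$ is a face of a rational $d$-simplex $Q'\subset\mathbb R^d$. Both are Ehrhart functions of faces of the simplex $Y=\operatorname{conv}(Q'\times\{0\},e_n)$. Every facet hyperplane of $Y$ contains a lattice point.

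Let $\lambda_0,\dots,\lambda_n$ be the barycentric coordinates of $Y$. For $I\subset\{0,\dots,n\}$, put
$$Y_I=\{x\in Y:\lambda_i(x)>0\text{ for }i\in I\}.$$

Suppose $I$ is nonempty and proper. There is a primitive lattice vector along which $\lambda_i$ strictly increases for $i\in I$ and strictly decreases for $i\notin I$. After a unimodular change of coordinates taking this vector to $e_n$,
$$Y_I=\{(x,y):h_1(x)<y\le h_2(x)\}$$
with reticular functions $h_1,h_2$ on $\mathbb R^d$. Outside the projection of $Y$ we have $h_1>h_2$.

Take $\rho(x)=A\max(0,A-\|x\|_\infty)$, with the integer $A$ so large that $\rho\ge|h_1|,|h_2|$ on that projection. Write $h^*=\max(-\rho,\min(\rho,h))$. Counting on vertical lines gives
$$L_{Y_I}=N_{\max(h_1,h_2)^*}-N_{h_1^*}\in\mathcal G .$$

For a proper subset $J$, the face $\{\lambda_j=0\text{ for }j\in J\}$ has indicator function $\sum_{I\subset J}(-1)^{|I|}\mathbf 1_{Y_I}$. So its Ehrhart function is congruent to $L_Y$ modulo $\mathcal G$. The apex is such a face, and its Ehrhart function is $1\in\mathcal G$. Hence all faces of $Y$ have Ehrhart function in $\mathcal G$. ∎

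**Sufficiency.** Let $f$ satisfy the conditions of Theorem A. For each pair $(v,b)$ in (1), choose a rational $d$-simplex $Q=\{\ell_0,\dots,\ell_d\ge0\}\subset\mathbb R^d$ of volume $v$. Scale each affine function $\ell_j$ by a positive rational number so that it takes the value $-b$ at some lattice point. Put
$$h=\max\bigl(0,\min(b,\ b+\ell_0,\dots,b+\ell_d)\bigr).$$
This function has compact support. Every piece of its graph except $Q\times\{b\}$ spans a hyperplane containing a lattice point. By (c), the $t^{n-1}$-coefficient of $N_h$ is $\mathrm{const}-v\{bt\}$.

Call these functions $h_1,\dots,h_s$. Then $f'=f-\sum N_{h_i}$ is integer-valued, with $\deg f'\le n$ and $\operatorname{pdeg}f'\le n-2$. By Proposition 5, each $N_{h_i}$ lies in $\mathcal K_{n,m}$ for large $m$.

If $n\ge3$, then Proposition 7, Lemma 8 and (7) give $f'\in\mathcal K_{n,m}$ for large $m$. Hence $f\in\mathcal K_{n,m}$, and (b) gives the polytope. If $n=2$, Lemma 3 gives the same conclusion for a positive multiple of $f$.

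**The multiple is needed for $n=2$.** Let $\chi$ be the Legendre symbol modulo $23$, and suppose $L_P\equiv\chi$ for a rational polygon $P$. By (2), every edge line of $P$ contains a lattice point. So each edge is unimodularly equivalent to an interval $[b,b']\subset\mathbb R$, with Ehrhart function
$$(b'-b)t+1-\{b't\}-\{-bt\}.$$
The Ehrhart function of a vertex is even and periodic.

By Ehrhart–Macdonald reciprocity, $L_P(t)-L_P(-t)$ counts the lattice points on the boundary of $tP$. Taking odd periodic parts, we find that $2\chi$ is an integer combination of functions $((bt))$ with $0<b<\frac12$.

On the other hand, $\sum_{l=1}^{22}\chi(l)\,l=-3\cdot23$, which gives
$$2\chi(t)=-\frac43\sum_{l=1}^{11}\chi(l)\,((lt/23)).$$
This contradicts the linear independence in Lemma 1. (The denominator $3$ is the class number of $\mathbb Q(\sqrt{-23})$.) Theorem A is proved. ∎

## 6. Proof of Theorem C

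### 6.1 The polygon

For $r\in\{1,3\}$, let $T_r=\operatorname{conv}\{(0,0),(1,0),(0,r/11)\}$. Then
$$L_{T_r}(t)=\sum_{j=0}^t\bigl(\lfloor rj/11\rfloor+1\bigr)\equiv\gamma_r(t):=\sum_{j=1}^t\Bigl(\tfrac5{11}-\{rj/11\}\Bigr).$$
The function $\gamma_r$ has period $11$ and vanishes at $0$. Its other values are as follows.

| $t$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | sum |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $11\gamma_1$ | 4 | 7 | 9 | 10 | 10 | 9 | 7 | 4 | 0 | −5 | 55 |
| $11\gamma_3$ | 2 | 1 | −3 | 1 | 2 | 0 | −5 | −2 | −2 | −5 | −11 |

Consequently
$$\sum_{a=1}^{10}\bigl(\gamma_1(at)+5\gamma_3(at)\bigr)=0\quad\text{for all }t.\tag{8}$$

Let $(a_i,r_i)$, $1\le i\le60$, be a list containing $(a,1)$ once and $(a,3)$ five times for each $a=1,\dots,10$. Put
$$v_0=(0,0),\qquad v_i=v_{i-1}+a_i(1,-2i),\qquad w_i=v_{i-1}+\frac{a_ir_i}{11}(1,1-2i).$$
The segments $v_{i-1}w_i$ and $w_iv_i$ have slopes $1-2i$ and $-2i-r_i/(11-r_i)$. So the slopes strictly decrease along the chain $v_0,w_1,v_1,\dots,w_{60},v_{60}$. Let $P$ be the convex polygon with these vertices. It has denominator $11$.

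The polygon $P$ consists of the lattice polygon $\operatorname{conv}\{v_0,\dots,v_{60}\}$ with $60$ triangles attached along lattice edges. The $i$-th triangle is a lattice translate of the image of $a_iT_{r_i}$ under the unimodular map $e_1\mapsto(1,-2i)$, $e_2\mapsto(1,1-2i)$. By (8),
$$L_P(t)\equiv\sum_i\gamma_{r_i}(a_it)=0.$$
Thus $L_P$ is a polynomial, and so is $L_{P\times[0,1]^{n-2}}=(t+1)^{n-2}L_P$.

We now construct an invariant that vanishes on lattice simplices but not on $P\times[0,1]^{n-2}$.

### 6.2 A substitute for angle

Define $\nu\colon\mathbb P^1(\mathbb F_{11})\to\mathbb Z$ by $\nu(3)=\nu(4)=1$, $\nu(7)=\nu(8)=-1$, and $\nu=0$ elsewhere. Then
$$\nu(-z)=-\nu(z),\qquad\nu(1/z)=\nu(z),\qquad\nu(z)=\nu(1+z)+\nu(1+1/z).\tag{9}$$
The first two identities are clear. By the second, the third need only be checked for $z=0,1,2,3,5,7,10$. The corresponding pairs $(1+z,1+1/z)$ are
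$$(1,\infty),\ (2,2),\ (3,7),\ (4,5),\ (6,10),\ (8,9),\ (0,0).$$

The function $\nu$ is a modular symbol of level $11$ in Manin's presentation [Ma]. The link between such symbols and subdivisions of unimodular cones also appears in [KPT]. We use only (9).

Let $G=GL_2(\mathbb Z)\ltimes\mathbb Z^2$ and $X=\frac1{11}\mathbb Z^2\setminus\mathbb Z^2$. For $x\in X$, put $\lambda_x(u)=\det(11x,u)\bmod11$. This is a nonzero homomorphism $\mathbb Z^2\to\mathbb F_{11}$. For a basis $u,v$ of $\mathbb Z^2$, put
$$m_x(u,v)=\det(u,v)\;\nu\bigl(\lambda_x(u)/\lambda_x(v)\bigr).$$
By (9), this is unchanged if $u$ or $v$ is negated, is antisymmetric, and satisfies
$$m_x(u,v)=m_x(u,u+v)+m_x(u+v,v).$$
So $m_x$ is a cocycle on the Farey triangulation, which is simply connected. Summing along paths extends it to all pairs of rational directions, with $m_x(u,v)+m_x(v,w)=m_x(u,w)$.

Let $g\in G$ have linear part $A$, and put $\varepsilon=\det A$. Then $\lambda_{gx}(Au)=\varepsilon\lambda_x(u)$, so $m_{gx}(Au,Av)=\varepsilon\,m_x(u,v)$. Put $\theta_x(u)=m_x(e_1,u)$. For every rational direction $u$,
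$$\varepsilon\,\theta_{gx}(Au)-\theta_x(u)=m_x(A^{-1}e_1,e_1)=:\alpha_g(x).\tag{10}$$
Set $\alpha_g=0$ outside $X$.

**Lemma 9.** *There is a real function $F(y,L)$, defined for all lines $L\subset\mathbb R^2$ and points $y\in L$, with the following properties.*

1. *If $L$ has rational direction $u$, then $F(y,L)=\theta_y(u)$ for $y\in X$, and $F(y,L)=0$ otherwise.*
2. *For each $g\in G$ there are numbers $\kappa_g(L)$ with $\varepsilon F(gy,gL)-F(y,L)=\alpha_g(y)+\kappa_g(L)$.*
3. *Each function $F(\cdot,L)$ is locally integrable on $L$.*

*Proof.* On lines of rational direction, define $F$ by property 1. On lines missing $X$, put $F=0$. In both cases take $\kappa_g(L)=0$.

Each remaining line $L$ has irrational direction and exactly one rational point $x$, which lies in $X$. The stabilizer of $L$ fixes $x$ and scales $L$ about $x$ by an eigenvalue $\eta$ of $A$.

If $\eta=\pm1$, the eigenspace is rational and contains an irrational direction, so $A=\pm I$. The case $A=-I$ is impossible because $2x\notin\mathbb Z^2$. Also $\eta+\varepsilon/\eta\in\mathbb Z$. So the stabilizer embeds as a discrete subgroup of $\mathbb R^\times$ not containing $-1$.

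The stabilizer is therefore trivial or infinite cyclic, and it acts freely on $L\setminus\{x\}$. As a fundamental domain take $L\setminus\{x\}$ in the first case. In the second, take $\{y:1\le|y-x|<|\eta|\}$, where $\eta$ is a generator with $|\eta|>1$.

For one line in each $G$-orbit, put $\rho(y,L)=e_1$ on this fundamental domain. Extend by $\rho(gy,gL)=A\rho(y,L)$, and define
$$F(x,L)=0,\qquad F(y,L)=-\theta_x(\rho(y,L))\quad(y\ne x).$$
By (10), property 2 holds with $\kappa_g(L)=-\alpha_g(x)$.

The function $F(\cdot,L)$ is a step function away from $x$. Applying property 2 to a generator of the stabilizer and its inverse shows that it is $O(1+|\log|y-x||)$. This gives property 3. ∎

### 6.3 The invariant in the plane

Let $\psi$ be a compactly supported function on $\mathbb R^2$ that is polynomial on each open region of some finite arrangement of real lines. We ignore its values on the lines.

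For an oriented line $L$, let $j_L$ be the limit of $\psi$ from the left of $L$ minus its limit from the right. This is a compactly supported piecewise polynomial function on $L$, and it vanishes for all but finitely many $L$.

Let $\mu_L=-dj_L$ be the negative of its distributional derivative along $L$. The measure $\mu_L$ consists of finitely many atoms and a bounded density. It does not depend on the orientation of $L$. We have
$$\mu_L(L)=0,\qquad\sum_{L\ni y}\mu_L(\{y\})=0.\tag{11}$$
The first identity holds by compact support. The second says that the jumps of $\psi$ around $y$ add up to zero.

Define
$$\Phi(\psi)=\sum_L\int_LF(y,L)\,d\mu_L(y).$$
This is linear in $\psi$. For $\psi\circ g^{-1}$, the measure on $gL$ is $\varepsilon\,g_*\mu_L$. Since $\alpha_g$ is supported on the discrete set $X$, Lemma 9 and (11) give
$$\Phi(\psi\circ g^{-1})-\Phi(\psi)=\sum_L\int_L\bigl(\alpha_g(y)+\kappa_g(L)\bigr)\,d\mu_L(y)=0 .$$
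So $\Phi$ is $G$-invariant.

For the indicator function of a polygon, $\Phi$ is the sum of $F(y',L)-F(y,L)$ over the counterclockwise edges $[y,y']\subset L$. In particular, it vanishes on lattice polygons.

For $1\le a\le10$, the only vertex of $aT_r$ in $X$ is $x=(0,ar/11)$. Here $\lambda_x(u)$ is a nonzero multiple of $u_1\bmod11$. Hence $m_x(e_1,e_2)=0$, and
$$\Phi(\mathbf 1_{aT_r})=m_x\bigl(e_1,(-11,r)\bigr).$$
For $r=1$ this is $\nu(\infty)=0$. For $r=3$, the Farey path $e_1,\ (-4,1),\ (-11,3)$ gives $\nu(-1/4)-\nu(\infty)=-1$. Therefore
$$\Phi(\mathbf 1_P)=-50.\tag{12}$$
This proves Theorem C for $n=2$.

### 6.4 All dimensions

Let $R\subset\mathbb R^n$ be an $n$-polytope with real vertices. For each primitive sublattice $W\subset\mathbb Z^n$ of rank $n-2$, choose a surjection $\pi\colon\mathbb Z^n\to\mathbb Z^2$ with kernel $W$, and extend it linearly. Put
$$\psi_{R,W}(y)=\operatorname{vol}_W(R\cap\pi^{-1}y),$$
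with volume normalized by the lattice $W$. This function is piecewise polynomial, and it is continuous on $\pi(R)$. By $G$-invariance, $\Phi(\psi_{R,W})$ does not depend on the choice of $\pi$. Define
$$\Phi_n(R)=\sum_W\Phi(\psi_{R,W}).$$

We check that this sum is finite. The jump $j_L$ of $\psi_{R,W}$ vanishes unless $\pi^{-1}L$ is a facet hyperplane of $R$. In that case it is, up to sign, the fibre volume of the facet. So $\mu_L$ can have an atom at $y$ only if $R\cap\pi^{-1}y$ is a face of codimension two. There are two cases.

- If $L$ has rational direction, only atoms at points of $X$ contribute. Then $W$ is parallel to a face of codimension two whose affine hull contains no lattice point.
- If $L$ has irrational direction, the facet has irrational direction and is parallel to $W$. Such a facet determines $W$, because two different $W$ would span a rational hyperplane.

Thus only finitely many $W$ contribute.

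By construction, $\Phi_n$ is invariant under $GL_n(\mathbb Z)\ltimes\mathbb Z^n$. It also depends linearly on indicator functions modulo null sets. Hence it extends to finite disjoint unions of relatively open simplices, and it takes equal values on equidecomposable sets.

The two cases above show that $\Phi_n$ vanishes on lattice simplices. A bounded disjoint union of relatively open lattice simplices is finite, so $\Phi_n$ vanishes on it as well.

For $R=P\times[0,1]^{n-2}$, all facets are rational. The only faces of codimension two containing no lattice point are $\{w_i\}\times[0,1]^{n-2}$. So only $W=\{0\}\times\mathbb Z^{n-2}$ contributes, and for this lattice $\psi_{R,W}=\mathbf 1_P$. By (12),
$$\Phi_n\bigl(P\times[0,1]^{n-2}\bigr)=-50\ne0 .$$
This proves Theorem C. ∎
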